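\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\BP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\ww}{\wedge}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Spaces of bounded rank over arbitrary fields]{Linear spaces of matrices of bounded rank:\\ arbitrary fields and first Chern class two}
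\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Landsberg showed that there are four basic spaces of complex matrices of bounded rank four. We classify the spaces of bounded rank four over every field. The basic ones are their four spaces, together with one more for each quadratic extension of the field. Their two non-classical spaces have corank two and an image sheaf of first Chern class two. We determine the basic spaces of corank at least two and first Chern class two in every rank, again over every field. We also show that basic spaces have moduli in every rank at least six.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $A,B,C$ be $K$-vector spaces of dimensions $\aaa,\bbb,\ccc$. A subspace $E\subset\Hom(B,C)$ parametrized by $A$ is given by a $\ccc\times\bbb$ matrix $M$ of linear forms on $A$. Let $S$ be the ring of polynomials on $A$ and $F$ its fraction field. We say $E$ has \emph{bounded rank $r$} if $M$ has rank $r$ over $F$, and we call $\bbb-r$ its \emph{corank}. If $|K|>n$, then $r\le n$ exactly when all elements of $E$ have rank at most $n$, because a nonzero form of degree $n+1$ cannot vanish on all of $A$. Two spaces are \emph{equivalent} if they differ by changes of bases in $B$ and $C$, and \emph{isomorphic} if they are equivalent up to transposition.

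\begin{example}\label{skewex}
The alternating matrices of size $2p+1$ form a space of bounded rank $2p$.
\end{example}

\begin{example}\label{kosex}
For $n\ge3$, the maps $b\mapsto x\ww b$ with $x\in K^n$ form the \emph{Koszul space} $K^n\subset\Hom(K^n,\Lambda^2K^n)$. It has bounded rank $n-1$.
\end{example}

The subject goes back to Flanders \cite{Fl}. Atkinson and Lloyd \cite{AL} reduced the classification problem to \emph{primitive} spaces and solved it for $r=2$, and Atkinson \cite{At} solved it for $r=3$. These results hold over any field with more than $r$ elements. De Seguins Pazzis extended Atkinson's description of the primitive spaces with many rows \cite{dSP1} and treated rank two over $\mathbb F_2$ \cite{dSP2}.

Eisenbud and Harris \cite{EH} attached two sheaves $\cE,\cF$ to $E$ and singled out the \emph{basic} spaces. They proved that primitive spaces with $c_1(\cE)=1$, of any rank, are projections of Koszul spaces. They also showed that basic spaces have moduli when $r$ is large.

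Huang and Landsberg \cite{HL} classified the basic spaces of bounded rank four over $\mathbb C$. The essential case there is $c_1(\cE)=2$, where they found two new spaces, both of corank two. They extended these to families in higher rank, and they asked for the least rank in which basic spaces have moduli.

\section{Results}\label{results}

Primitive and basic spaces are defined in \S\ref{review}. A \emph{restriction} of $E$ is a space obtained from it by changing bases, deleting rows and columns, and passing to a subspace. For $2\times2$ matrices $X_1,X_2,X_3$ put
\[
[X_1,X_2,X_3]=\begin{pmatrix}0&-X_3&X_2\\X_3&0&-X_1\\-X_2&X_1&0\end{pmatrix}.
\]

\begin{theorem}[Main Theorem]\label{mainthm}
Let $K$ be any field. Consider the following spaces:
\begin{itemize}
\item[(I)] the alternating $5\times5$ matrices;
\item[(II)] the Koszul space $K^5\subset\Hom(K^5,\Lambda^2K^5)$;
\item[(III)] the matrices $[X_1,X_2,X_3]$ with $X_1,X_2$ scalar and $X_3$ arbitrary;
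\item[(IV$_R$)] the matrices $[X_1,X_2,X_3]$ with $X_i\in R$, where $R$ is a two-dimensional $K$-algebra acting on itself.
\end{itemize}
\begin{enumerate}
\item Up to isomorphism, the basic spaces of bounded rank four are exactly {\rm(I)}, {\rm(II)}, {\rm(III)}, and {\rm(IV$_R$)} with $R$ equal to $K[\epsilon]/(\epsilon^2)$ or to a quadratic field extension of $K$, separable or not. They are pairwise non-isomorphic, $R$ being taken up to $K$-isomorphism.
\item Every primitive space of bounded rank four is isomorphic to a restriction of one of these or of {\rm(IV$_{K\times K}$)}.
\item A space has bounded rank at most four if and only if it is isomorphic to a space of the form
\[
\begin{pmatrix}*&*&*\\ *&E'&0\\ *&0&0\end{pmatrix}.
\]
Here the first block row has $k_1$ rows, the first block column has $k_2$ columns, and $E'$ is a restriction of a space of bounded rank at most $4-k_1-k_2$ which is zero, a Koszul space, or one of {\rm(I)}, {\rm(III)}, {\rm(IV$_R$)}.
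\end{enumerate}
\end{theorem}

The proof is in \S\ref{mainpf}. For $K=\mathbb C$, part (1) is the main theorem of \cite{HL}. Our proof uses neither that theorem nor machine computation. There are thus four basic spaces over an algebraically closed field of any characteristic, five over $\mathbb R$ or a finite field, and infinitely many over $\mathbb Q$.

\begin{remark}
For $|K|\ge5$, part (3) describes all spaces whose elements have rank at most four. The bound $5$ is sharp for this reading. If $|K|=q\le4$, take the diagonal $5\times5$ matrix whose entries are $q+1$ pairwise non-proportional linear forms in two variables and $4-q$ further variables. All its values are singular, yet it is invertible over $F$.
\end{remark}

Spaces (III) and (IV$_R$) are the first cases of a classification valid in all ranks. Let $P_n$ be the space of forms of degree $n$ in $s,t$, with $P_n=0$ for $n<0$. Forms act on the duals $P_n^*$ by contraction: $(f\varphi)(g)=\varphi(fg)$. Let $H$ denote the following data:
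\[
\text{integers } d_1,\dots,d_v\ge0,\qquad\text{a torsion sheaf $T$ on }\BP^1_K,\qquad\text{integers } m_1,\dots,m_z\ge1 .
\]
Write $T_n=H^0(T(n))$ and set
\begin{gather*}
A=\bigoplus_iP_{d_i}\op T_0\op\bigoplus_jP_{m_j}^*,\qquad
B=\bigoplus_iP_{d_i+1}\op T_1\op\bigoplus_jP_{m_j-1}^*,\\
C=\bigoplus_{i<i'}P_{d_i+d_{i'}+1}\op\bigoplus_iT_{d_i+1}\op(\Lambda^2T)_1\op\bigoplus_{i,j}P^*_{m_j-1-d_i}.
\end{gather*}
For $x=(f_i;u;\varphi_j)\in A$ and $b=(g_i;w;\psi_j)\in B$ define
\begin{equation}\label{wedge}
x\ww b=\bigl(f_ig_{i'}-f_{i'}g_i;\ \ f_iw-g_iu;\ \ u\ww w;\ \ f_i\psi_j-g_i\varphi_j\bigr)\in C .
\end{equation}
Let $E_H$ be the space of the maps $b\mapsto x\ww b$, and $M_H$ its matrix. The vectors $sx$ and $tx$ lie in its kernel. Let $\Sigma\subset\BP^1$ be the subscheme defined by the annihilator of $T$, and put
\[
\tau=\deg\Sigma,\qquad D=\sum_id_i,\qquad \chi(m)=\sum_i\max(m-d_i,0)-m .
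\]
We call a space \emph{complete} if it is primitive, unexpandable and unliftable. Basic spaces are complete, and every primitive space is a restriction of a complete one of the same rank (Lemma \ref{complete}).

\begin{theorem}\label{allrank}
Let $K$ be any field and let $r\ge4$. Up to equivalence, the complete spaces of bounded rank $r$ with $c_1(\cE)=2$ and corank at least two are exactly the spaces $E_H$ with $\bbb=r+2$ such that either
\begin{itemize}
\item[(a)] $v=z=0$, $\tau=2$, and $\cO_\Sigma^{\op3}$ is a direct summand of $T$; or
\item[(b)] $v\ge2$ and the following three conditions hold.
\begin{itemize}
\item[(B1)] $\chi(m_j)\ge1$ for all $j$. If $m_j\ge2$, then $0<d_i<m_j$ for some $i$. If $m_j\ge2$ and exactly two indices $i$ have $d_i<m_j$, then $\chi(m_j)\ge2$.
\item[(B2)] If $v=2$, or if at most one $d_i$ is positive, then $\tau\ge D+3$ or some $m_j>D$.
\item[(B3)] If $D=0$, then at each point of $\Sigma$ the longest cyclic summand of $T$ occurs at least twice.
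\end{itemize}
\end{itemize}
All these spaces are basic, except those in {\rm(a)} for which $\Sigma$ consists of two $K$-rational points. Two of them are equivalent if and only if their data agree up to reordering and the action of $PGL_2(K)$ on $T$.
\end{theorem}

The proof is in \S\ref{allrankpf}. Space (III) has $d=(0,0)$, $T=0$, $m=(1,1)$, and space (IV$_R$) has $T=R^3$. The two families of corank two at the end of \cite{HL} extend these two cases.

\begin{theorem}\label{moduli}
Over any algebraically closed field, the basic spaces of bounded rank $r$ have moduli for every $r\ge6$. There is a family with at least six moduli for $r=6$, and one with $r-6$ moduli for each $r\ge7$.
\end{theorem}

In corank one, we show that a complete space with $c_1(\cE)=2$ and $r\geq 4$ is the matrix of linear syzygies of an ideal of quadrics of height at least three (Proposition \ref{structure}). We classify these only for $r=4$. Thus our results show that the least rank with moduli is five or six, but we do not decide between the two here.

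\subsection*{Overview}
In \S\ref{review} we recall the notions we need, in a form that applies to any field. In \S\ref{chern} we describe the kernel of a primitive space with $c_1(\cE)\le2$. In \S\ref{kron} we interpret $E_H$ through Kronecker modules and determine its lifts. Theorems \ref{allrank}, \ref{mainthm} and \ref{moduli} are proved in \S\ref{allrankpf}, \S\ref{mainpf} and \S\ref{examples}.

\section{Review of previous work}\label{review}

Kernels and images of $M$ are taken over $F$. A vector is \emph{constant} if its entries lie in $K$, and \emph{linear} if they are linear forms. Codimensions are computed over the algebraic closure $\overline K$.

\subsection{Work of Atkinson and Lloyd \cite{AL,At}}
A nonzero space is \emph{primitive} if none of $\ker M$, $\ker M^\bt$, $\im M$, $\im M^\bt$ contains a nonzero constant vector. Equivalently, in no choice of bases is there a zero row or column, or a row or column whose deletion lowers the rank. This property is unaffected by field extension. A primitive space has $r<\bbb,\ccc\le\binom{r+1}2$, by \cite[Lemma 6]{AL} applied over $\overline K$.

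\begin{lemma}[{\cite[Lemma 3]{At}}]\label{anf}
Suppose $M$ has rank $r$ and takes the value $\left(\begin{smallmatrix}\Id_r&0\\0&0\end{smallmatrix}\right)$ at some $x_0\in A$. Then $M=\left(\begin{smallmatrix}X&W\\U&0\end{smallmatrix}\right)$ with $UX^jW=0$ for all $j\ge0$.
\end{lemma}

The zero block gives the following test, used by Draisma \cite{Dr}. For $Z\in\Hom(B,C)$,
\begin{equation}\label{rnd}
\text{if $E+KZ$ has the same bounded rank as $E$, then }Z(\ker M)\subset\im M .
\end{equation}

\subsection{Work of Eisenbud and Harris \cite{EH}}
Let $\cE$ be the image of $M:B\ot\cO\to C\ot\cO(1)$ on $\BP A$, and $\cF$ the image of $M^\bt$. The matrix $\Lambda^rM$ has rank one, so it is the product of a form, a column of coprime forms, and a row of coprime forms. The row has degree $c_1(\cE)$ and is the Pl\"ucker vector of $\ker M$. The column has degree $c_1(\cF)$. Hence
\begin{equation}\label{c1sum}
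c_1(\cE)+c_1(\cF)\le r,
\end{equation}
and both terms are positive when $E$ is primitive.

A space is \emph{unexpandable} if every linear vector in $\im M$ is a constant combination of the columns of $M$, and the same holds for $M^\bt$. This too is unaffected by field extension. A space is \emph{unliftable} if no larger subspace of $\Hom(B,C)$ has the same bounded rank. It is \emph{basic} if it is complete and $\cE,\cF$ are indecomposable.

\begin{lemma}\label{complete}
Every primitive space is a restriction of a complete space of the same bounded rank. A complete space is basic unless it is equivalent to a block diagonal space with two primitive blocks. In particular, complete spaces of corank one are basic.
\end{lemma}

\begin{proof}
Suppose we adjoin a linear column in $\im M$ that is not a constant combination of the columns. This changes neither $\im M$ nor $\ker M^\bt$, and it creates no constant kernel vector. The new row space projects isomorphically onto the old one, so it contains no nonzero constant vector. Thus primitivity is preserved. The same holds for adjoining a row, and for enlarging $E$ without raising the rank. Since primitive spaces of rank $r$ have bounded size, these operations terminate.

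If $E$ is complete, then $H^0(\cE)=B$ and $\Hom(\cE,\cO(1))=C^*$, and $M$ is the pairing between these spaces. So a decomposition of $\cE$ makes $M$ block diagonal, and the blocks inherit primitivity. The same applies to $\cF$.
\end{proof}

\begin{lemma}\label{saturate}
Let $M$ have corank $k$, and let $N$ be a $\bbb\times k$ matrix of forms with $MN=0$. Suppose that on $A$ we have $\rank N<k$ only in codimension at least three, and $\rank M<r$ only in codimension at least two. Then every polynomial vector in $\im M$ is an $S$-combination of the columns of $M$.
\end{lemma}

\begin{proof}
The module $G=\operatorname{coker}N$ has projective dimension at most one and is free at primes of height at most two. By the Auslander--Buchsbaum formula it has depth at least two at all other primes, so it is reflexive. As it has rank $r$, the matrix $M$ embeds it in $C\ot S$, as a direct summand at each prime of height one. A polynomial vector in $\im M$ therefore lies in each of these localizations of $G$, hence in $G$.
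\end{proof}

\begin{corollary}\label{classical}
The Koszul spaces and space {\rm(I)} are basic over every field.
\end{corollary}

\begin{proof}
The kernel is spanned by $x$ in the first case, and by the vector $q$ of five Pfaffians in the second. In both cases Lemma \ref{saturate} applies, the entries of the kernel vector are linearly independent, and the rows of $M$ are a basis of their linear syzygies. So the spaces are primitive and unexpandable.

Let $Z(\ker M)\subset\im M$. In the first case $Zx=x\ww b$ for a constant $b$, so $Z\in E$. In the second $q^\bt Zq=0$. The map $q$ is dominant, so $Z$ is alternating. Now use \eqref{rnd} and Lemma \ref{complete}.
\end{proof}

\section{Spaces with first Chern class at most two}\label{chern}

Huang and Landsberg \cite{HL} introduced the rank of $(W,XW,X^2W,\dots)$ as an invariant and compared it with $c_1(\cE)$. They also studied corank one through the zero set of the quadrics in the kernel vector. We use both ideas.

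\begin{proposition}\label{structure}
Let $E$ be primitive, of bounded rank $r$ and corank $k$.
\begin{enumerate}
\item If $c_1(\cE)=1$, then $k=1$, and $E$ is obtained from the Koszul space on $K^{r+1}$ by changing bases and deleting rows.
\item If $c_1(\cE)=2$, $r\ge4$ and $k\ge2$, then $k=2$. The linear vectors in $\ker M$ form a two-dimensional $K$-space, which spans $\ker M$.
\item If $c_1(\cE)=2$, $r\ge4$, $k=1$ and $E$ is unexpandable, then $\ker M$ is spanned by a vector of linearly independent quadrics that generate an ideal of height at least three.
\end{enumerate}
\end{proposition}

Part (1) is the theorem of Eisenbud and Harris mentioned in the introduction.

\begin{proof}
All assertions may be checked over $\overline K$, so assume $K=\overline K$ and put $M$ in the form of Lemma \ref{anf}. We first show that
\begin{equation}\label{krylov}
\rank(W,XW,X^2W,\dots)\le c_1(\cE).
\end{equation}
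Let $y\in A$ be general. On the line through $x_0$ and $y$, the kernel of $M$ is a bundle $\bigoplus_{i=1}^k\cO(-e_i)$ with $e_i\ge0$ and $\sum e_i\le c_1(\cE)$. Its fibers span a subspace of $B$ of dimension at most $k+c_1(\cE)$. For general $\lambda$, the fiber at $x_0+\lambda y$ consists of the vectors
\[
\bigl(-\lambda(\Id+\lambda X(y))^{-1}W(y)b,\ b\bigr),\qquad b\in K^k .
\]
Expanding in $\lambda$, we see that the span contains all $(0,b)$ and all $(X(y)^jW(y)b,0)$. This proves \eqref{krylov}.

By primitivity, neither $\im W$ nor $\ker W$ contains a nonzero constant vector. A matrix of linear forms of rank one is the product of a column and a row, one of which is constant. So $\rank W=1$ forces $k=1$.

(1) Here $\rank W=1$ by \eqref{krylov}, so $k=1$ and the kernel is spanned by a linear vector. Its entries are independent by primitivity. Each row of $M$ is therefore a constant combination of their Koszul relations.

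(2) Here $\rank W=2$, and \eqref{krylov} gives $X(\im W)\subset\im W$. Choose two columns of $W$ that are independent over $F$.

Suppose their $2\times2$ minors are coprime. By Cramer's rule, every polynomial vector in $\im W$ is an $S$-combination of these two columns. So any other column of $W$ would be a constant combination of them, whence $k=2$. Also $XW=W\Lambda$ for a matrix $\Lambda$ of linear forms. The two columns of $\left(\begin{smallmatrix}W\\-\Lambda\end{smallmatrix}\right)$ are linear, span $\ker M$, and have coprime minors. This gives the assertion.

Suppose the minors have a common factor. Then the Pl\"ucker vector of $\im W$ has degree at most one, so its values span a linear space of decomposable bivectors. Such a space either has a common vector factor, or is $\Lambda^2$ of a three-dimensional space. A common factor would be a constant vector in $\im W$. So, after the same change of basis in the first $r$ rows and columns,
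\[
\im W=\{b\in F^3\op0\mid Yb=0\}
\]
for a row $Y$ of three independent linear forms.

Let $M'$ consist of the first three and the last $k$ columns of $M$, and write its first three rows as $(X',W')$. The relations $X(\im W)\subset\im W$ and $UW=0$ show that the other rows of $M'$ are multiples of $(Y,0)$. They also show that $Y(X',W')=\lambda(Y,0)$ for some $\lambda\in F$, and $\lambda\ne0$ since $X'(x_0)=\Id$. Hence $M'$ has rank three and a kernel of dimension $k$. As $r\ge4$, the fourth coordinate vanishes on all of $\ker M$, contradicting primitivity.

(3) The kernel is spanned by a vector $q$ of $\bbb\ge5$ coprime quadrics, which are independent by primitivity. Suppose they lie in a homogeneous prime $\mathfrak p$ of height two. By Castelnuovo's bound, a nondegenerate irreducible projective variety of codimension two lies on at most three independent quadrics. So $\mathfrak p$ contains a linear form $y_1$.

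If it contains no other up to scale, then $\mathfrak p/(y_1)$ is generated by one quadric. After a change of basis, $y_1$ divides $q_2,\dots,q_\bbb$ but not $q_1$. The first column of $M$ is then $y_1$ times a constant vector, contradicting primitivity.

Otherwise $\mathfrak p=(y_1,y_2)$ and $q=y_1n_1+y_2n_2$ with $n_1,n_2$ linear. From $Mq=0$ we get $Mn_1=y_2\beta$ and $Mn_2=-y_1\beta$ for a linear vector $\beta$. Since $E$ is unexpandable, $\beta=Mb$ with $b$ constant. Now $n_1-y_2b$ and $n_2+y_1b$ are linear vectors in $\ker M$, so they vanish. Thus $q=0$, a contradiction.
\end{proof}

\section{Interpretation via Kronecker modules}\label{kron}

\subsection{Linear syzygies}
A \emph{Kronecker module} $H$ is a pair of spaces $A,B$ with a bilinear map $P_1\times A\to B$, written $(\ell,x)\mapsto\ell x$. It amounts to two linear vectors $sx$ and $tx$. Assume that $B=P_1A$ and that no nonzero element of $A$ is killed by $P_1$. By Kronecker's classification, which holds over any field, $H$ is a direct sum of modules
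\[
L(d)=(P_d,P_{d+1})\ \ (d\ge0),\qquad T=(T_0,T_1),\qquad I(m)=(P_m^*,P_{m-1}^*)\ \ (m\ge1),
\]
in an essentially unique way. So these modules correspond to the data $H$ of \S\ref{results}. For a summand $Y$ of these three types, put $Y_n=P_{d+n}$, $T_n$, $P^*_{m-n}$ respectively, and extend this notation to direct sums. Then $A=H_0$ and $B=H_1$.

Let
\[
C(H)=(A\ot B)/\langle x\ot\ell x\mid x\in A,\ \ell\in P_1\rangle .
\]
Its dual is the space of \emph{linear syzygies} of $H$, that is, of rows of linear forms killing $sx$ and $tx$. Allowing additional variables gives no further linear syzygies, since the coefficient of such a variable would kill $P_1A=B$.

Linear syzygies were computed one pair of Kronecker blocks at a time in \cite{HL}, for use with $2\times4$ matrices. We need them for blocks of all sizes.

\begin{lemma}\label{syz}
Formula \eqref{wedge} identifies $C(H)$ with the space $C$ of \S\ref{results}. In particular, $C(H)=0$ if $H$ is indecomposable.
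\end{lemma}

\begin{proof}
We may assume that $K=\overline K$ and that $t$ vanishes nowhere on $\Sigma$. Then $T$ is a $K[\theta]$-module with $\theta=s/t$. We have $C(H\op H')=C(H)\op C(H')\op H\cdot H'$, where
\[
H\cdot H'=(A\ot B'\op B\ot A')/\langle x\ot\ell x'-\ell x\ot x'\rangle .
\]
The dual of $H\cdot H'$ is $\Hom(H,H'^\vee)$, where $H'^\vee=(B'^*,A'^*)$, and $L(d)^\vee=I(d+1)$. The dimensions of these spaces are standard (see \cite[\S VIII.7]{ARS}). The morphisms from $L(d)$ to $L(e)$, $T$, $I(m)$ form spaces of dimensions $\max(e-d+1,0)$, $\dim T_0$, $d+m+1$ respectively. There are no nonzero morphisms from $T$ or $I(m)$ to $L(e)$. Hence $T\cdot I(m)=I(m)\cdot I(m')=0$, and the surjection $L(d)\cdot Y\to Y_{d+1}$ given by multiplication is an isomorphism for $Y$ of each of the three types.

It remains to compute $C(Y)$. It is a quotient of $Y\cdot Y$ in which the classes of all $x\ot\ell x$ vanish. Thus $C(I(m))=0$. Also $C(L(d))=0$, since the forms $\ell f^2$ span $P_{2d+1}$. In $C(T)$ we have $u\ot\theta u'=-u'\ot\theta u=\theta u\ot u'$. So $C(T)$ is the quotient of $T\ot_{K[\theta]}T$ by the $K$-span of all $u\ot u$ and $u\ot\theta u$. This span contains every $\theta^n(u\ot u)$, so $C(T)=\Lambda^2_{K[\theta]}T$. This vanishes when $T$ is cyclic.
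\end{proof}

Suppose $sx$ and $tx$ span $\ker M_H$. The lemma then says that the rows of $M_H$ are a basis of the linear vectors in $\im M_H^\bt$. Since $B=P_1A$, there is no nonzero constant vector in $\im M_H^\bt$. So in testing whether $E_H$ is primitive and unexpandable, we need only examine $\ker M_H$ and $\im M_H$.

We will use the identity $x\ww\ell x'=-x'\ww\ell x$. It shows in particular that $A\to E_H$ is injective when $E_H$ is primitive.

\subsection{Lifts}
For $\eta\in H_{-1}$ and $\xi\in H_2$, formula \eqref{wedge} also defines an element $\eta\ww\xi$ of $C$. Put
\[
\Xi=\{\xi\in H_2\mid\eta\ww\xi=0\text{ for all }\eta\in H_{-1}\}.
\]

\begin{proposition}\label{lift}
Suppose $E_H$ is primitive and unexpandable, and that $sx,tx$ are a basis of $\ker M_H$. Then $E_H$ is unliftable if and only if $\Xi=0$.
\end{proposition}

\begin{proof}
We use two facts, which are immediate on each summand. First, the pairs $(x,x')\in A^2$ with $sx+tx'=0$ are the pairs $(t\eta,-s\eta)$ with $\eta\in H_{-1}$. Second, the map $B^2\to H_2$ given by $(b_s,b_t)\mapsto\xi=tb_s-sb_t$ is onto, with kernel $\{(sx_1,tx_1)\mid x_1\in A\}$. Now $t\eta\ww b_s-s\eta\ww b_t=\eta\ww\xi$. So a map $Z\in\Hom(B,C)$ with
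\begin{equation}\label{Zeq}
Z(sx)=-x\ww b_s,\qquad Z(tx)=-x\ww b_t\qquad(x\in A)
\end{equation}
exists if and only if $\xi\in\Xi$. As $\ker M_H$ contains no nonzero constant vector, $Z=M_H(x_1)$ exactly when $(b_s,b_t)=(sx_1,tx_1)$. Thus $Z\in E_H$ if and only if $\xi=0$.

If $E_H+KZ$ has the same bounded rank as $E_H$, then \eqref{rnd} and unexpandability provide $b_s,b_t$ satisfying \eqref{Zeq}. So $\Xi=0$ implies $Z\in E_H$.

Conversely, let $\Xi\ne0$. Products of different pairs of summands of $H$ lie in different summands of $C$. So $\Xi$ contains a nonzero $\xi$ belonging to a single indecomposable summand $Y$. Choose $b_s,b_t\in Y_1$ giving $\xi$, and define $Z\notin E_H$ by \eqref{Zeq}. Then $Z(Y_1)\subset C(Y)=0$. For a new variable $\lambda$ we get
\[
(M_H(x)+\lambda Z)(\ell x+\lambda b_\ell)=0\qquad(\ell=s,t).
\]
Hence $E_H+KZ$ still has corank two.
\end{proof}

\begin{lemma}\label{xi}
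We have $\Xi\ne0$ if and only if one of the following holds:
\begin{itemize}
\item[(L1)] $v\ge1$, at most one $d_i$ is positive, $\tau\le D+2$, and all $m_j\le D$;
\item[(L2)] $D=0$, and at some point of $\Sigma$ the longest cyclic summand of $T$ occurs only once;
\item[(L3)] for some $m_j\ge2$ there is no $i$ with $0<d_i<m_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $K=\overline K$ and treat the summands of $H_2$ separately. Note that $L(d)_{-1}\ne0$ exactly when $d>0$.

A nonzero $g\in P_{d_i+2}$ lies in $\Xi$ if and only if all other $d_{i'}$ vanish, $g$ kills $T$, and all $m_j\le d_i$. This gives (L1).

A nonzero $w\in T_2$ lies in $\Xi$ if and only if $D=0$ and $T\ww w=0$. At a point of $\Sigma$, let $T$ have cyclic summands of lengths $n_1,n_2,\dots$. Then $T\ww w=0$ says that the $a$-th component of $w$ vanishes to order at least $\min(n_a,n_{a'})$ for every $a'\ne a$. This gives (L2).

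A nonzero $\psi\in P^*_{m_j-2}$ is killed by $P_{d_i-1}$ if and only if $d_i=0$ or $d_i\ge m_j$. This gives (L3).
\end{proof}

\section{Proof of Theorem \ref{allrank}}\label{allrankpf}

Outline of the proof: in \S\ref{reduce} we reduce to deciding which $E_H$ are complete of corank two. In \S\ref{necess} we show that (a) or (b) is necessary. In \S\ref{sylv} we study the columns coming from one summand $I(m)$, and in \S\ref{suff} we prove sufficiency.

\subsection{Reduction to the spaces $E_H$}\label{reduce}
Let $E$ be complete, with $r\ge4$, $c_1(\cE)=2$ and corank at least two. By Proposition \ref{structure}(2), its linear kernel vectors define a Kronecker module $H$, unique up to $GL(P_1)$. Primitivity gives $B=P_1A$. If $P_1x_1=0$, then $M(x_1)\ell x=-M(x)\ell x_1=0$ for all $\ell$ and $x$, so $x_1=0$. As $E$ is primitive and unexpandable, its rows are a basis of the linear syzygies of $H$. So $E=E_H$ by Lemma \ref{syz}. This also proves the last sentence of the theorem.

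Conversely, a primitive $E_H$ whose kernel has basis $sx,tx$ satisfies $c_1(\cE)\le2$. Equality holds by Proposition \ref{structure}(1).

If $E$ is not basic, then by Lemma \ref{complete} it has two primitive diagonal blocks, each of first Chern class one. By Proposition \ref{structure}(1) and completeness, it is the direct sum of two Koszul spaces. These sums are exactly the spaces in (a) with $\Sigma$ a pair of rational points, and they are not basic.

It remains to prove the following: \emph{if $\bbb\ge6$, then $E_H$ is complete with kernel basis $sx,tx$ if and only if {\rm(a)} or {\rm(b)} holds.} By Proposition \ref{lift}, both sides are unaffected by field extension. So let $K=\overline K$, and regard $T$ as a $K[\theta]$-module on which a form $f$ acts by $f(\theta,1)$. Then $\tau$ is the degree of the minimal polynomial of $\theta$. The columns of $M_H$ belonging to a summand $I(m)$ vanish outside the $(m+\chi(m))\times m$ block
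\[
\sigma_m:P^*_{m-1}\to\bigoplus_{d_i<m}P^*_{m-1-d_i},\qquad\psi\mapsto(f_i\psi)_i .
\]

\subsection{The conditions are necessary}\label{necess}
Let $E_H$ be complete with kernel basis $sx,tx$. Then (L1), (L2) and (L3) all fail.

Suppose $v=0$. Then $z=0$, as otherwise there are zero columns. The kernel contains $F[\theta]u$, which has dimension $\tau$ and contains $sx,tx$. So $\tau=2$. If $\Sigma$ is reduced, $E_H$ is a direct sum of two spaces $K^n\subset\Hom(K^n,\Lambda^2K^n)$, and primitivity forces $n\ge3$ for both. Otherwise $T=R^p\op K^q$ with $R=K[\epsilon]/(\epsilon^2)$ and $p\ge1$. Let $e_1$ be the first generator of $R^p$. If $p\le2$, the column $u\ww\epsilon e_1$ is a linear form times a constant vector, which primitivity forbids. So (a) holds.

Now let $v\ge1$. Nonzero kernel vectors have $g\ne0$, so each $\sigma_{m_j}$ is injective over $F$. It is not surjective, by primitivity. Hence $\chi(m_j)\ge1$, and in particular at least two indices have $d_i<m_j$.

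Suppose $v=1$, so that $z=0$. The kernel contains $(g;f_1^{-1}gu)$ for all $g\in P_{d_1+1}$, so $d_1=0$. For $\gamma\in K[\theta]$, the vector $x\ww(0;f_1^{-1}\gamma u)=(\gamma u;0)$ is linear. It is a constant combination of columns only if $\gamma$ acts on $T$ as an element of $P_1$. Hence $\tau\le2$ and (L1) holds, a contradiction.

So $v\ge2$. As (L1)--(L3) fail, only the last sentence of (B1) and the case $v=2$, $D>0$ of (B2) remain to be proved.

Suppose that $m=m_j\ge2$, that only $d_1,d_2$ are less than $m$, and that $\chi(m)=1$. Then $m=d_1+d_2+1$, and $\im\sigma_m$ is the hyperplane of pairs $(\kappa_1,\kappa_2)$ with $\kappa_1(f_2)=\kappa_2(f_1)$. This equation has $m+1$ independent variables as coefficients. Their Koszul relations give $\binom{m+1}2>m$ independent linear vectors in $\im\sigma_m$. On the other hand, if $b$ is constant and $x\ww b$ is supported in the rows of this block, then \eqref{wedge} gives $g=0$, $w=0$, and $\psi_{j'}=0$ for $j'\ne j$. Such $b$ form a space of dimension $m$. So $E_H$ is expandable, a contradiction.

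Suppose that $v=2$, $d_1>0$, $\tau\le D+2$, and all $m_j\le D$. For $v=2$ the inequality $\chi(m_j)\ge1$ means $m_j>D$, so $z=0$. Every $h\in P_{D+1}\ot F$ can be written as $f_1g_2-f_2g_1$. Taking $w=f_1^{-1}g_1u$ gives
\[
(h;\ 0,\,-f_1^{-1}hu;\ 0)\in\im M_H .
\]
If $\tau\le D+1$, a nonzero $h\in P_{D+1}$ killing $T$ gives a constant vector in the image. If $\tau=D+2$, then for each $\gamma\in K[\theta]$ there is a unique $h$ acting on $T$ as $f_1\gamma$, and it is linear in $f_1$. The linear vector $(h;0,-\gamma u;0)$ is a constant combination of columns only if $\gamma$ acts as an element of $P_{d_2+1}$. This fails for some $\gamma$, since $d_2+2<\tau$. Both cases contradict completeness, so (b) holds.

\subsection{The blocks $\sigma_m$}\label{sylv}

\begin{lemma}\label{sigma}
If $m=m_j$ satisfies {\rm(B1)}, then $\sigma_m$ is injective over $F$. Moreover, if $\psi\in P_{m-1}^*\ot F$ and $\sigma_m\psi$ is linear, then $\psi$ is constant.
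\end{lemma}

\begin{proof}
We begin with an observation. Let $\kappa:A\to P_e^*$ be linear, let $d_i\le e$, and suppose $f_i\kappa=0$ identically. Then
\begin{equation}\label{obs}
\text{$\kappa$ depends only on $f_i$, and $\kappa=0$ if $d_i<e$.}
\end{equation}
Indeed, the coefficient of any other variable is killed by $P_{d_i}$, so it vanishes. If $d_i<e$, then $\eta\kappa$ is a linear syzygy of $L(d_i)$ for each $\eta\in P_{e-d_i-1}$, so it vanishes by Lemma \ref{syz}.

Let $d_1,\dots,d_n$ be the degrees less than $m$, so that $n\ge2$. Put $\chi=\chi(m)$ and $\kappa_i=f_i\psi$. By (B1), up to renumbering there are three cases.

\emph{Case 1: $d_1=0$, and $m=1$ or $n\ge3$.} Injectivity is clear. Subtracting a constant from $\psi$, we may assume $\kappa_1$ does not involve the variable $f_1$. Then $f_i\kappa_1=f_1\kappa_i$ gives $f_i\kappa_1=0$ for $2\le i\le n$. So $\kappa_1=0$, trivially if $m=1$ and by \eqref{obs} if $n\ge3$. Hence $\psi=0$.

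\emph{Case 2: $n=2$ and $\chi=m-d_1-d_2\ge2$.} The coprime forms $f_1,f_2$ generate all forms of degree $m-1$, so $\sigma_m$ is injective. Set $f_1=0$ in the identity $f_2\kappa_1=f_1\kappa_2$. By \eqref{obs}, $\kappa_1$ vanishes when $f_1=0$, so it depends only on $f_1$. Likewise $\kappa_2$ depends only on $f_2$. For $p\in P_{d_1-1}$ and $\eta\in P_{\chi-2}$ the identity gives
\[
\kappa_1(sp)(tf_2\eta)=\kappa_2(f_2)(stp\eta)=\kappa_1(tp)(sf_2\eta).
\]
The products $f_2\eta$ span $P_{m-2-d_1}$. Checking on monomials, we see that the bilinear form $\kappa_1(f_1)(g)$ is a linear function of the product $f_1g$. That is, $\kappa_1=f_1\psi^0$ with $\psi^0$ constant. Then $\kappa_2-f_2\psi^0$ depends only on $f_2$ and is killed by $f_1$, so it is zero. Thus $\psi=\psi^0$.

\emph{Case 3: $n\ge3$ and $d_1,\dots,d_n\ge1$.} It suffices to show that $\sigma_m$ is injective outside codimension two, for then $\psi$ is polynomial and homogeneous of degree zero. We may discard the points where one of $f_1,\dots,f_n$ is zero.

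Suppose then that nonzero forms $f_1,\dots,f_n$ kill some nonzero $\omega\in P^*_{m-1}$. The annihilator of $\omega$ is a complete intersection of degrees $\rho\le m+1-\rho$ \cite[Thm.~1.44]{IK}, and $\rho\le d_i$ for all $i\le n$. For given $\rho$, the point $[\omega]$ depends on at most $\min(2\rho-1,m-1)$ parameters, as one sees by first choosing the generator of degree $\rho$. For given $\omega$, the number of conditions on the $f_i$ is
\[
\nu=\sum_{i\le n}\min(\rho,m-d_i).
\]
If no index has $m-d_i\ge\rho$, then $\nu=m+\chi\ge m+1$. If exactly one index $i$ does, then $\nu=\chi+d_i+\rho\ge2\rho+1$. If at least two do, then $\nu\ge2\rho+1$ because $n\ge3$. In each case $\nu$ exceeds the number of parameters by at least two.
\end{proof}

\subsection{The conditions are sufficient}\label{suff}
Each of (a) and (b) excludes (L1)--(L3). By Proposition \ref{lift}, it suffices to show that $sx,tx$ are a basis of the kernel and that $E_H$ is primitive and unexpandable.

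In case (a), put $R=H^0(\cO_\Sigma)$. For $u$ outside a set of codimension at least three, $Ru$ is a free direct summand of $T$. At such a point the kernel of $w\mapsto u\ww w$ is $Ru$, with basis $su,tu$. These kernels have no common nonzero vector, and Lemma \ref{saturate} gives the rest.

Assume (b). Let $x\ww b=0$ over $F$. The first component of \eqref{wedge} gives $g=\ell f$ with $\ell\in P_1\ot F$. Subtracting $\ell x$, we may assume $g=0$. Then $w=0$, and $\psi_j=0$ by Lemma \ref{sigma}. So $sx,tx$ are a basis of the kernel. The components $\ell f_1$ and $\ell f_2$ show that $\ell x$ is polynomial only if $\ell$ is. Hence the kernel contains no nonzero constant vector, and its linear vectors form a space of dimension two.

\smallskip
\noindent\emph{Claim. Every linear vector $\beta=x\ww b$, with $b\in B\ot F$, is a constant combination of columns.}
\smallskip

Let $h=(f_ig_{i'}-f_{i'}g_i)$ be the first component of $\beta$. It suffices to show that $h$ can be written in this form with $g$ constant. Indeed, we may then assume $h=0$, and hence $g=0$ as above. Now each $\psi_j$ is constant by Lemma \ref{sigma}. Since $f_1w$ and $f_2w$ are linear, the denominator of $w$ divides the coprime polynomials $\det(f_1|_T)$ and $\det(f_2|_T)$. So $w$ is constant too. We distinguish three cases.

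\emph{Case $v\ge3$.} Apply Lemma \ref{saturate} to the matrix of $\bigoplus L(d_i)$. It has corank two wherever the $f_i$ have no common zero on $\BP^1$, and this fails only in codimension at least $v-1\ge2$. The vectors $sf,tf$ are independent unless $f=0$. So $h$ has the required form.

\emph{Case $v=2$, $D=0$.} Apply Lemma \ref{saturate} to $M_H$ itself. Where $(f_1,f_2)\ne0$, its kernel has basis $sx,tx$. It remains to see that $sx,tx$ are independent at a general point with $f=0$, that is, that no nonzero $\ell\in P_1$ kills a general $(u;\varphi)$. All $m_j$ equal $1$ by (B1). By (B2) and $\bbb\ge6$, we have $\tau\ge3$, or $z\ge2$, or $z=1$ and $T\ne0$. The assertion is clear in each of these cases.

\emph{Case $v=2$, $D>0$.} By (B1) and (B2), either $\tau\ge D+3$ or some $m=m_j$ is at least $D+2$. Let $Y$ be $T$ or $I(m)$ accordingly. No nonzero form of degree $D+2$ kills $Y_0$. Let $y$ be the $Y$-component of $x$, and let $c_i$ be the component of $\beta$ in $L(d_i)\cdot Y$. By \eqref{wedge},
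\begin{equation}\label{hy}
hy=f_2c_1-f_1c_2 .
\end{equation}
Write $h=h_0(u,\varphi)+h_1(f_1)+h_2(f_2)$.

Setting $f=0$ in \eqref{hy} gives $h_0y=0$. If $Y=T$, no nonzero form of degree $D+1$ kills a general $y$, so $h_0=0$. If $Y=I(m)$, then $y'=s^{m-D-2}y$ runs over $P^*_{D+2}$, and $y'(\ell h_0)=0$ for all $\ell\in P_1$. So $h_0$ is a linear syzygy of $I(D+2)$, and again $h_0=0$.

The terms of \eqref{hy} that are bilinear in $f_1$ and $y$ give $h_1(f_1)y=-f_1c_2(y)$. So for $p\in P_{d_1-1}$, the form $t\,h_1(sp)-s\,h_1(tp)$ kills $Y_0$, and is therefore zero. Thus $h_1(f_1)/f_1$ is the same rational function $g_2^0$ of $s,t$ for all monomials $f_1$. Taking $f_1=s^{d_1}$ and $f_1=t^{d_1}$ shows that $g_2^0\in P_{d_2+1}$. In the same way $h_2=-f_2g_1^0$ with $g_1^0\in P_{d_1+1}$. This proves the Claim.

Finally, suppose that $c\ne0$ is a constant vector in $\im M_H$. Let $y_1,\dots,y_\aaa$ be coordinates on $A$. By the Claim, $y_ic=x\ww b_i$ with $b_i$ constant and nonzero. The vectors $y_1b_i-y_ib_1$, for $i\ge2$, are then linear kernel vectors, independent over $K$. So $\aaa\le3$. Since $\bbb\ge6$, this forces $H=L(0)^3$, which violates (B2). The proof of Theorem \ref{allrank} is complete.\qed

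\section{Proof of the Main Theorem}\label{mainpf}

We determine the complete spaces $E$ of bounded rank four. If $c_1(\cE)=1$ or $c_1(\cF)=1$, then $E$ is isomorphic to (II) by Proposition \ref{structure}(1). Otherwise $c_1(\cE)=c_1(\cF)=2$ by \eqref{c1sum}. After transposing, either $\bbb\ge6$ or $\bbb=\ccc=5$.

\subsection{The case $\bbb\ge6$}
By Theorem \ref{allrank}, $E=E_H$ with
\[
\bbb=2v+D+\dim T_0+\sum m_j=6 .
\]
In case (a) we get $T=R^3$ with $R=H^0(\cO_\Sigma)$, which is (IV$_R$). Every two-dimensional algebra occurs, since it is generated by one element.

In case (b), condition (B2) excludes $v=3$. So $v=2$ and $\dim T_0+\sum m_j=2-D$. Now (B2) forces $D=0$ and $z\ge1$. Next (B1) forces all $m_j=1$, and (B3) excludes $\dim T_0=1$. Thus $H=L(0)^2\op I(1)^2$. Let $X$ be the $2\times2$ matrix with rows $\varphi_1,\varphi_2$. Then \eqref{wedge} reads
\[
(g_1,g_2,\psi)\mapsto(f_1g_2-f_2g_1,\ f_1\psi-Xg_1,\ f_2\psi-Xg_2),
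\]
which is (III) up to the order and signs of the rows.

\subsection{The case $\bbb=\ccc=5$}
By Proposition \ref{structure}(3), $\ker M$ and $\ker M^\bt$ are spanned by vectors of quadrics $q$ and $p$ whose ideals $I_q$ and $I_p$ have height at least three. By degree, the adjugate of $M$ is a nonzero constant times $qp^\bt$. So the $4\times4$ minors of $M$ generate $I_qI_p$. The Buchsbaum--Eisenbud criterion \cite{BE1} requires heights at least $3,2,1$ for the ideals of minors of the three maps in
\[
0\to S\xrightarrow{\ q\ }S^5\xrightarrow{\ M\ }S^5\xrightarrow{\ p^\bt\ }S ,
\]
so this complex is exact. Thus $I_p$ is Gorenstein of height three.

We conclude as in \cite{HL}. Over a regular local ring, the minimal resolution of such an ideal can be chosen with an alternating middle matrix \cite[Thm.~2.1]{BE2}. So $gMh$ is alternating for some matrices $g,h$ that are invertible over the local ring of $S$ at the origin. Its linear part $g(0)Mh(0)$ is alternating as well. Since $E$ is unliftable, it is (I).

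\subsection{Conclusion}
By Corollary \ref{classical} and Theorem \ref{allrank}, all the listed spaces are complete, and all but (IV$_{K\times K}$) are basic. Spaces (III) and (IV$_R$) are equivalent to their transposes, because a $2\times2$ matrix is conjugate to its transpose. So the sizes, together with the last sentence of Theorem \ref{allrank}, distinguish the spaces. This proves (1), and (2) follows from Lemma \ref{complete}.

For (3), spaces of the displayed form clearly have bounded rank at most four. Conversely, we argue as in \cite{AL}. As long as the space is not primitive, change bases and remove either a zero row or column, or a row or column whose deletion lowers the rank. Suppose $k_1$ rows and $k_2$ columns of the second kind are removed. What remains is zero or primitive, of bounded rank at most $4-k_1-k_2$. If its rank is four, apply (2). If its rank is smaller and nonzero, apply \eqref{c1sum} and Proposition \ref{structure}(1).\qed

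\section{Additional examples}\label{examples}

Here $K=\overline K$, and we prove Theorem \ref{moduli}.

\subsection{Rank at least seven}
Take $d=(0,1)$, $z=0$ and $T=\cO_\Sigma$, where $\Sigma$ consists of $r-3\ge4$ distinct points. Condition (b) holds, so $E_H$ is a basic space of $(2r-3)\times(r+2)$ matrices of bounded rank $r$. It determines $\Sigma$ up to $PGL_2$, which gives $r-6$ moduli.

\subsection{Rank six}
Let $\dim A=4$, and let $Q\subset S_2$ be a seven-dimensional space of quadrics with $S_1Q=S_3$. Let $q$ be a vector whose entries are a basis of $Q$. It has $28-20=8$ independent linear syzygies, which form an $8\times7$ matrix $M_Q$.

\begin{proposition}\label{six}
For general $Q$, the matrix $M_Q$ defines a basic space of bounded rank six.
\end{proposition}

This space determines $Q$ up to $PGL_4$. We therefore obtain at least $21-15=6$ moduli, which completes the proof of Theorem \ref{moduli}.

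The algebras $S/(Q)$ are the non-smoothable algebras of Iarrobino and Emsalem \cite{IE}, with Hilbert function $(1,4,3)$; see also \cite{CEVV}. Step 2 below is the part of their tangent space computation that we need. We include it in order to cover all characteristics.

\begin{proof}
\emph{Step 1: $M_Q$ has rank six at all but finitely many points of $\BP A$.}
Let $0\ne a\in A$ and $\omega\in Q^*$. Then $\omega\in\ker M_Q(a)$ if and only if the functional $a\ot\omega$ on $S_1\ot Q$ factors through $S_3$. So $\ker M_Q(a)$ is isomorphic to the space of $\Phi\in S_3^*$ that kill $a^\perp Q$, where $a^\perp\subset S_1$. This space contains evaluation at $a$.

If the rank is less than six, it also contains a $\Phi$ that is not a multiple of evaluation at $a$. The space of contractions $a^\perp\Phi\subset S_2^*$ then has dimension $j\in\{1,2,3\}$. We count parameters for fixed $a$ and $j$:
\begin{itemize}
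\item the subspace of $a^\perp$ killing $\Phi$ depends on $j(3-j)$ parameters;
\item $\Phi$ is then a functional on cubics in $j+1$ variables, so modulo evaluation at $a$ and scalars it depends on $\binom{j+3}3-2$ parameters;
\item $Q\subset(a^\perp\Phi)^\perp$ depends on $7(3-j)$ parameters.
\end{itemize}
The totals for $j=1,2,3$ are $18,17,18$. So the pairs $(Q,[a])$ with $\rank M_Q(a)<6$ form a set of dimension at most $21$, which is the dimension of the Grassmannian of the spaces $Q$. This proves the assertion.

The vector $q$ vanishes only at the origin, so Lemma \ref{saturate} applies. The rows of $M_Q$ are a basis of the linear syzygies of $q$, whose entries are independent. Hence $M_Q$ is primitive and unexpandable.

\emph{Step 2.} Let $\Theta_Q$ be the space of linear maps $\lambda:Q\to S_1$ such that all entries of $M_Q\lambda(q)$ lie in $Q$. Differentiating $M_Qq=0$ in a direction $a\in A$ gives
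\begin{equation}\label{diff}
M_Q(a)q=-M_Q\,\partial_aq ,
\end{equation}
so $\partial_a\in\Theta_Q$. We claim that $A\to\Theta_Q$ is an isomorphism for general $Q$. This is an open condition among the $Q$ with $S_1Q=S_3$, so one example suffices.

Let $X=\langle x_1,x_2\rangle$, $Y=\langle y_1,y_2\rangle$, $g=x_1y_1+x_2y_2$, and $Q=X^2+Y^2+Kg$. Then $S_1Q=S_3$, and $a\mapsto\partial_ag$ is an isomorphism $A\to S_1$. So we must show that an element $\lambda\in\Theta_Q$ with $\lambda(g)=0$ is zero. Write $\lambda_Y$ for its $Y$-component. The two linear syzygies of $X^2$ give
\[
x_2\lambda_Y(x_1^2)-x_1\lambda_Y(x_1x_2)=\alpha g,\qquad
x_2\lambda_Y(x_1x_2)-x_1\lambda_Y(x_2^2)=\alpha'g
\]
with $\alpha,\alpha'\in K$. So $\lambda_Y(x_1x_2)=-\alpha y_1=\alpha'y_2$, whence $\alpha=\alpha'=0$ and $\lambda(X^2)\subset X$. The syzygy $x_ig=y_1(x_ix_1)+y_2(x_ix_2)$ now gives $\lambda(x_ix_j)=\alpha_ix_j$ with $\alpha_i\in K$. Then $\alpha_1x_2=\alpha_2x_1$, so $\lambda(X^2)=0$. By symmetry $\lambda(Y^2)=0$, which proves the claim. Note that \eqref{diff} now also shows $M_Q(a)\neq0$ for $a\ne0$, since $\ker M_Q$ contains no nonzero linear vector.

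\emph{Step 3: $M_Q$ is unliftable.}
Let $Z$ be a constant matrix with $Zq\in\im M_Q$. By Lemma \ref{saturate}, $Zq=-M_Q\lambda(q)$ for a linear map $\lambda:Q\to S_1$, and this equation shows that $\lambda\in\Theta_Q$. So $\lambda=\partial_a$ for some $a$, and $Zq=M_Q(a)q$ by \eqref{diff}. The entries of $q$ are independent, so $Z=M_Q(a)$. By \eqref{rnd} the space is unliftable. It has corank one, so it is basic by Lemma \ref{complete}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank. II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem{AL} M. D. Atkinson and S. Lloyd, \emph{Primitive spaces of matrices of bounded rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1981), 473--482.

\bibitem{ARS} M. Auslander, I. Reiten, and S. O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

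\bibitem{BE1} D. A. Buchsbaum and D. Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem{BE2} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CEVV} D. A. Cartwright, D. Erman, M. Velasco, and B. Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{dSP1} C. de Seguins Pazzis, \emph{Local linear dependence seen through duality II}, arXiv:1306.5722.

\bibitem{dSP2} C. de Seguins Pazzis, \emph{Primitive spaces of matrices with upper rank two over the field with two elements}, Linear Multilinear Algebra \textbf{64} (2016), 1321--1353.

\bibitem{Dr} J. Draisma, \emph{Small maximal spaces of non-invertible matrices}, Bull. London Math. Soc. \textbf{38} (2006), 764--776.

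\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988), 135--155.

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{HL} H. Huang and J. M. Landsberg, \emph{On linear spaces of matrices of bounded rank}, Selecta Math. (2026); arXiv:2306.14428.

\bibitem{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math., vol. 1721, Springer, 1999.

\end{thebibliography}

\end{document}
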